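\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Packing Convex Shapes in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a packing of convex shapes with a prescribed triangulated contact graph, inside a convex polygon with prescribed side directions, is the minimizer of a convex function. As a result the packing is essentially unique, with no smoothness assumption, and for polygons it can be computed exactly in polynomial time. This settles the problem of efficiently computing contact representations by homothetic triangles and by regular pentagons. The minimum value of the function is identified by flipping edges and flowing.
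\end{abstract}

\section{Introduction}

Schramm's convex packing theorem~\cite{thesis} extends the circle packing theorem to other shapes. Take a triangulated planar graph and assign a convex shape to each inner vertex. Then the shapes can be translated and scaled so that their interiors are disjoint and adjacent shapes touch. (Shapes with corners may be scaled down to points.) This theorem is the source of the contact representations of planar graphs by homothetic triangles~\cite{glp}, cubes~\cite{ff}, regular pentagons~\cite{pent} and equiangular polygons~\cite{equi}.

Schramm's proof is topological, and efficient methods have been available only for special shapes. For disks there are variational principles~\cite{cdv} and polynomial time approximation algorithms~\cite{mohar}. For squares the packing solves an extremal length problem~\cite{squares,cfp}, which is a convex program~\cite{lovasz}. For triangles, Felsner proposed a heuristic that repeatedly solves a linear system and changes a Schnyder wood (see~\cite{ff,schrez}). Felsner, Schrezenmaier and Steiner~\cite{pent,equi} extended it to other polygons, leaving open whether it terminates. Schrezenmaier~\cite{schrez} gave a deformation proof of existence for triangles, without a polynomial bound. To our knowledge, it has remained open whether these packings can be found in polynomial time, even when all of the shapes are the same triangle. Schramm's uniqueness theory~\cite{unique} covers smooth strictly convex shapes, but not general polygons.

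In this paper we solve this problem for arbitrary convex polygons, which may differ from vertex to vertex. The outer vertices of the graph are represented by the sides of a convex polygon, the frame, whose side directions are given.

We begin by letting the bodies overlap, and ask only that adjacent bodies intersect. This is a convex condition. The three bodies of a face may enclose a hole, which we call its hollow. We then consider
\[
\Phi=(\text{total area of the bodies})+(\text{total area of the hollows})-(\text{area of the frame}).
\]
Our main technical result, Proposition~\ref{prop:hollow}, expresses the area of a hollow as the minimum of a convex quadratic energy under linear constraints. It follows that $\Phi$ is convex once the scale is fixed. It is also nonnegative, and its zeros are the packings.

Next we show that the minimum of $\Phi$ is zero. For this we use the method of Connelly and Gortler~\cite{cg}, who prove the circle packing theorem one edge flip at a time. They release one contact and follow a one-parameter family of packings until the opposite contact forms. Cauchy's sign count keeps the family regular, and $3$-connectivity keeps the disks from vanishing. In our setting, convexity is what forces this family to end at the flipped graph.

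We obtain the following results.
\begin{itemize}
\item For arbitrary convex shapes, the packings are the solutions of a convex program. Up to a homothety, the frame, all of the sizes, and the positions of all bodies of positive size are unique (Theorem~\ref{thm:main}).
\item For polygons with coordinates in $\mathbb Q$, or in any fixed real number field, the packing can be computed exactly in polynomial time (Theorem~\ref{thm:alg}).
\item The sizes are H\"older continuous in the shapes, with a bound that does not depend on the graph (Theorem~\ref{thm:stable}).
\end{itemize}
Existence by itself is due to Schramm for triangular frames, and appears in~\cite{pent,equi} for the frames and shapes studied there. We do not prove that the earlier heuristics terminate; our algorithm is a different one.

\section{Preliminaries}

\begin{definition}
A \defn{framed triangulation} $G$ is a simple plane graph whose outer face is bounded by a chordless cycle $1,\dots,k$, whose other faces are triangles, and which has $n\ge1$ further vertices. These are called \defn{inner} vertices. By a \defn{face} of $G$ we mean a bounded face. We write $\widehat G$ for the maximal planar graph obtained by joining a new vertex, the \defn{apex}, to $1,\dots,k$.
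\end{definition}

Every edge off the outer cycle has an inner endpoint, and any two faces are joined by a chain of faces that meet along such edges. So the inner vertices induce a connected graph, and every outer vertex has an inner neighbor.

We write $|X|$ for the area of a set $X$. A \defn{homothety} is a map $x\mapsto\lambda x+c$ with $\lambda>0$.

\begin{definition}
A choice of \defn{shapes} consists of a compact convex set $K_i\subset\RR^2$ with nonempty interior for each inner vertex $i$, and a convex $k$-gon $F_0$ with all angles less than $\pi$. Let $\tau_1,\dots,\tau_k$ be the edge vectors of $F_0$ in counterclockwise order. For an outer vertex $j$, let $K_j$ be the segment $[0,\tau_j]$.

A \defn{configuration} assigns to every vertex $i$ a point $p_i$ and a \defn{size} $r_i\ge0$, such that $p_{j+1}=p_j+r_j\tau_j$ cyclically for $j=1,\dots,k$. We set $P_i:=p_i+r_iK_i$. This set is a \defn{body} if $i$ is inner and a \defn{side} if $i$ is outer. The sides bound a possibly degenerate convex polygon $F$, the \defn{frame}.
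\end{definition}

On the space of vectors $r\in\RR^k$ with $\sum r_j\tau_j=0$, the signed area of the polygon with edges $r_j\tau_j$ is a quadratic form $\alpha(r)$. Its polarization $\alpha(r,r')$ is the mixed area. The polygon $F_0$ corresponds to $\mathbf 1=(1,\dots,1)$. We have $\alpha(r,\mathbf 1)=\sum c_jr_j$, where $c_j>0$ is the area of the triangle spanned by the $j$th edge of $F_0$ and a fixed interior point.

\begin{definition}
A configuration is \defn{normalized} if $p_1=0$ and $\alpha(r,\mathbf 1)=1$.
\end{definition}

Normalized frames are uniformly bounded. If the frame is not a point, then exactly one homothety normalizes the configuration.

\begin{lemma}\label{lem:frame}
If $w\ne0$ and $\alpha(w,\mathbf 1)=0$, then $\alpha(w)<0$.
\end{lemma}
\begin{proof}
Minkowski's inequality~\cite{schneider} says that the squared mixed area of two planar convex bodies exceeds the product of their areas, unless they are homothetic. Applied to $\mathbf 1$ and $\mathbf 1+\epsilon w$ for small $\epsilon>0$, it gives $\alpha(\mathbf 1)^2>\alpha(\mathbf 1)\bigl(\alpha(\mathbf 1)+\epsilon^2\alpha(w)\bigr)$.
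\end{proof}

Let $u=u(\theta):=(\cos\theta,\sin\theta)$. The \defn{support function} of a compact convex set $X$ is $h_X(\theta):=\max_{x\in X}\ip{x}{u}$. We also write it as $h_X(u)$. It is Lipschitz, and we have the classical formula~\cite{schneider}
\begin{equation}\label{eq:area}
|X|=\frac12\int_0^{2\pi}\bigl(h_X^2-h_X'^{\,2}\bigr)\,d\theta .
\end{equation}
Note that $h_{P_i}=\ip{p_i}{u}+r_ih_{K_i}$ is linear in $(p_i,r_i)$.

\section{Hollows and Packings}

In this section we characterize packings by an equality of areas.

\begin{definition}
Let $A,B,C$ be compact convex sets that intersect in pairs. Choose $a\in B\cap C$, $b\in A\cap C$ and $c\in A\cap B$, and let $T$ be the convex hull of these points. The \defn{hollow} of the three sets is $\Omega:=T\setminus(A\cup B\cup C)$.
\end{definition}

The name comes from~\cite{hollow}. The edges of $T$ lie in $A\cup B\cup C$, so $\Omega$ is open and its boundary lies in this union. It consists of the points outside the union around which $\partial T$ winds. Moving $a$ within $B\cap C$ moves the edge $ab$ within $C$ and the edge $ac$ within $B$. So $\Omega$ does not depend on the choices.

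\begin{definition}
A configuration is \defn{linked} if $P_i\cap P_j\neq\emptyset$ for every edge $ij$ of $G$. Each face $f$ then has a hollow $\Omega_f$, and we define
\[
\Phi:=\sum_{i\text{ inner}}|P_i|+\sum_f|\Omega_f|-|F|.
\]
A \defn{packing} of $G$ is a linked configuration whose frame is not a point and is tiled by the bodies and the hollows, up to sets of area zero.
\end{definition}

\begin{lemma}\label{lem:cover}
In a linked configuration, the sets $P_i$ and $\Omega_f$ cover $F$. Hence a normalized linked configuration has $\Phi\ge0$, with equality exactly when it is a packing.
\end{lemma}
\begin{proof}
Split each face of $G$ into four triangles at the midpoints of its edges. Map each vertex $i$ into $P_i$, map the midpoint of $ij$ into $P_i\cap P_j$, and extend linearly. For an outer edge, use the corner $p_{j+1}$ shared by its two sides. A corner triangle at $i$ maps into $P_i$. The central triangle of $f$ maps into the union of $\Omega_f$ and the three sets of $f$. The outer cycle goes once around $\partial F$, so the image contains $F$.
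\end{proof}

As in Schramm's theorem, a packing may have bodies of size zero. We now check that contact representations in the usual sense are packings.

\begin{definition}
An \defn{arrangement} is a configuration in which all sizes are positive, the bodies lie in $F$ and have disjoint interiors, and no point lies in four of the sets $P_i$. Its \defn{contact graph} has an edge $ij$ whenever $P_i\cap P_j\ne\emptyset$. It is a \defn{contact representation} of $G$ if its contact graph contains $G$.
\end{definition}

The condition on four sets prevents two contacts from crossing at a point.

\begin{lemma}\label{lem:draw}
The contact graph of an arrangement, together with the apex, is planar. A contact representation of $G$ has contact graph exactly $G$, and it is a packing.
\end{lemma}
\begin{proof}
Thicken each side to a thin triangle outside $F$. Pick an interior point $o_i$ of each set. Draw each contact $ij$ as two segments from $o_i$ and $o_j$ to a point of $P_i\cap P_j$. Away from their ends, two such paths can meet only if they use a common point of three sets. In that case the three segments to this point form a letter Y, and we redraw these paths along the three sides of the Y. They stay in the three sets, except within an arbitrarily small disk. The apex can be drawn outside. This proves planarity.

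For a contact representation, $\widehat G$ is maximal planar, so there are no other contacts. Also, the faces of the drawing are those of $\widehat G$. The drawn boundary of a face $f$ is homotopic, within its three sets and the small disks, to the boundary of the triangle defining $\Omega_f$. So any given point of $\Omega_f$ lies in the drawn face $f$ once the disks are small enough.

It follows that different hollows are disjoint. If the interior of a body $P_i$ met $\Omega_f$, we could choose $o_i\in\Omega_f$, placing a vertex inside a face. Finally, the hollows lie in $F$ by convexity. Together with Lemma~\ref{lem:cover}, this gives a tiling.
\end{proof}

\section{The Area of a Hollow}

Three pairwise intersecting convex sets have a common transversal line in every direction. We will recover the area of their hollow from the best choice of these lines.

\begin{definition}
A \defn{ruling} is a Lipschitz function $h:\RR\to\RR$ with $h(\theta+\pi)=-h(\theta)$. It specifies one line $\{x:\ip{x}{u(\theta)}=h(\theta)\}$ in each direction. Its \defn{energy} is
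\[
E(h):=\frac14\int_0^{2\pi}\bigl(h'^{\,2}-h^2\bigr)\,d\theta .
\]
We let $W(h)$ be the open set of points $x$ for which $h(\theta)<\ip{x}{u(\theta)}$ holds in three directions that do not lie in a closed half circle.
\end{definition}

All of the lines of $h$ meet a compact convex set $X$ exactly when $h\le h_X$. A ruling has only odd Fourier modes. So $E$ is positive semidefinite, and its kernel consists of the functions $\ip{c}{u}$ with $c\in\RR^2$. Adding $\ip{c}{u}$ to $h$ translates $W(h)$ by $c$.

The goal of this section is the following.

\begin{proposition}\label{prop:hollow}
Let $\Omega$ be the hollow of $A,B,C$. Then
\[
|\Omega|=\min\{E(h): h\text{ is a ruling and }h\le h_A,\ h\le h_B,\ h\le h_C\}.
\]
For every minimizer $h$, the sets $\Omega$ and $W(h)$ agree up to area zero.
\end{proposition}

The envelope of a ruling is known as a projective hedgehog, and the winding number formula in the next proof comes from that theory~\cite{llr,mm}. The minimizer is suggested by the fact that a pseudo-triangle has one tangent in each direction~\cite{pv}. A related convexity property of complements of convex sets appears in~\cite{kt}.

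\begin{lemma}\label{lem:lower}
Every ruling satisfies $E(h)\ge|W(h)|$.
\end{lemma}
\begin{proof}
First let $h$ be smooth. The curve $\gamma:=hu+h'u'$ has period $\pi$, and its signed area over one period is $\frac12\int_0^\pi h(h+h'')=-E(h)$.

Let $x$ be a point off this curve and put $g:=h-\ip{x}{u}$, so that $\gamma-x=gu+g'u'$. The zeros of $g$ are simple, and their number $\nu(x)$ in $[0,\pi)$ is odd. The vector $(g,g')$ always crosses the axis $g=0$ clockwise, and it is reversed after time $\pi$. So it turns by $-\nu(x)\pi$, while the basis $(u,u')$ turns by $\pi$. Thus $\gamma$ winds $(1-\nu(x))/2$ times around $x$, and
\[
E(h)=\int_{\RR^2}\frac{\nu(x)-1}{2}\,dx .
\]
Three directions that lie in no closed half circle alternate with their opposites. So for $x\in W(h)$, the function $g$ changes sign at least six times on the circle, and $\nu(x)\ge3$. This proves the smooth case.

In general, mollify $h$. The energies converge, and each point of $W(h)$ lies in $W$ of all close enough mollifications. Fatou's lemma completes the proof.
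\end{proof}

\begin{lemma}\label{lem:upper}
There is a ruling $h\le\min(h_A,h_B,h_C)$ with $E(h)=|\Omega|$.
\end{lemma}
\begin{proof}
Choose $a,b,c$ so that $|T|$ is as small as possible. If they are collinear, then $\Omega$ is empty and the middle point $x$ lies in all three sets. We take $h=\ip{x}{u}$.

Otherwise, replace $A,B,C$ by their intersections with $T$. They contain the edges $bc$, $ac$ and $ab$, respectively. By minimality, any two of them meet only in a corner of $T$. Hence
\[
|\Omega|=|T|-|A|-|B|-|C|.
\]

Call $\ip{x}{u}$ the height of $x$. Let $m(\theta)$ be the median of the heights of $a,b,c$. This is a ruling. For a compact convex set $X\subset T$ containing a specified edge $s$ of $T$, define
\[
\psi_X:=h_X-h_s\ge0,\qquad \phi_X(\theta):=\psi_X(\theta)-\psi_X(\theta+\pi).
\]
Where $\psi_X(\theta)>0$, the corner opposite $s$ is strictly the highest. There we have $m=h_s$ and $\psi_X(\theta+\pi)=0$, so $m+\phi_X=h_X$. The opposite directions make an equal contribution to the energy. Using~\eqref{eq:area} for $X$ and for $s$, we get
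\begin{equation}\label{eq:cap}
E(m+\phi_X)-E(m)=\frac12\int_{\{\psi_X>0\}}\bigl[(h_X'^{\,2}-h_X^2)-(h_s'^{\,2}-h_s^2)\bigr]=-|X|.
\end{equation}
For $X=T$, the function $m+\phi_X$ is the height of the corner opposite $s$, which has energy zero. Thus $E(m)=|T|$.

We claim that in each direction at most one of $\phi_A,\phi_B,\phi_C$ is nonzero. Name the corners so that $a,b,c$ have nondecreasing heights. Then $\phi_B=0$. Also, $\phi_C\ne0$ only if $C$ reaches above $b$, and $\phi_A\ne0$ only if $A$ reaches below $b$. Suppose that both happen. Then the three heights are distinct, and the points of $T$ at the height of $b$ form a segment with one end at $b$. By convexity, both $A$ and $C$ contain an initial piece of this segment of positive length. This contradicts $A\cap C=\{b\}$.

Now put $h:=m+\phi_A+\phi_B+\phi_C$. The claim and~\eqref{eq:cap} give $E(h)=|T|-|A|-|B|-|C|$. With the corners named as above, the line of $h$ passes through $b$, or through a highest point of $C$ above $b$, or through a lowest point of $A$ below $b$. In the first case it meets all three edges of $T$. In the other cases it meets one of the sets and the edges belonging to the other two. So it always meets $A$, $B$ and $C$.
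\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hollow}]
Let $h$ satisfy the constraints and let $x\in\Omega$. For each $X\in\{A,B,C\}$ choose a direction $u_X$ with $\ip{x}{u_X}>h_X(u_X)\ge h(u_X)$. If some $w\ne0$ had $\ip{w}{u_X}\ge0$ for all three, then the ray from $x$ in the direction $w$ would miss $A\cup B\cup C$. But this ray crosses $\partial T$. So $\Omega\subset W(h)$, and Lemma~\ref{lem:lower} gives $|\Omega|\le|W(h)|\le E(h)$. By Lemma~\ref{lem:upper}, equality is attained.
\end{proof}

In particular, if the hollow is empty, then a minimizer has the form $\ip{c}{u}$, and $c$ is a common point of the three sets.

\section{The Convex Program}

\begin{definition}
The variables of the \defn{packing program} are a normalized configuration and a ruling $h_f$ for each face $f$. Its constraints are
\begin{equation}\label{eq:constraints}
h_f\le\ip{p_i}{u}+r_ih_{K_i}\qquad\text{for each vertex $i$ of $f$.}
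\end{equation}
Its objective, to be minimized, is
\[
\Psi:=\sum_{i\text{ inner}}|K_i|\,r_i^2+\sum_fE(h_f)-\alpha(r_1,\dots,r_k).
\]
\end{definition}

All of the constraints are linear, and $\Psi$ is a quadratic form. By Lemma~\ref{lem:frame}, each of its terms is nonnegative on the difference of two points that satisfy the normalization. So the program is convex.

\begin{lemma}\label{lem:program}
We have $\Psi\ge0$ at every feasible point. Equality holds exactly when the configuration is a packing and every $h_f$ is a minimizer in Proposition~\ref{prop:hollow}. If $X^*$ is such a point, then every feasible $X$ satisfies
\begin{equation}\label{eq:growth}
\Psi(X-X^*)\le\Psi(X).
\end{equation}
\end{lemma}
\begin{proof}
Two disjoint compact convex sets have no common transversal parallel to a strictly separating line. Every edge lies on a face, so~\eqref{eq:constraints} forces the configuration to be linked. Proposition~\ref{prop:hollow} and Lemma~\ref{lem:cover} now give $\Psi\ge\Phi\ge0$, along with the case of equality.

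The derivative of $\Psi$ at the minimizer $X^*$ in the direction $X-X^*$ is nonnegative. Expanding $\Psi(X)$ about $X^*$ gives~\eqref{eq:growth}.
\end{proof}

\begin{proposition}\label{prop:unique}
Any two normalized packings of $G$ have the same frame and the same sizes. Each body of positive size has the same position in both.
\end{proposition}
\begin{proof}
Add minimizing rulings to obtain two zeros $X^*$ and $X$ of $\Psi$. By~\eqref{eq:growth}, every term of $\Psi(X-X^*)$ vanishes. So the inner sizes agree, the frames agree by Lemma~\ref{lem:frame}, and the two rulings of each face $f$ differ by some $\ip{c_f}{u}$.

By convexity, the whole segment from $X^*$ to $X$ consists of zeros of $\Psi$. Along it, the fixed frame is tiled by the bodies and the sets $W(h_f)$, and each tile is translated at a constant velocity. Write $\int_F\|x\|^2dx$ as a sum over the tiles, and differentiate twice along the segment. We find that the sum of area times squared speed is zero. So no tile of positive area moves.
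\end{proof}

It remains to show that $\Psi$ does reach zero. The next four sections do this for smooth shapes, following the plan of~\cite{cg}.

\section{Edge Flips}

\begin{definition}
Let $e^-$ be an edge shared by two faces of $G$. Deleting it gives a graph $G^-$ with one quadrilateral face. Let $G^+$ be obtained by inserting the other diagonal $e^+$. If $G^+$ is again a framed triangulation, we say that $G$ and $G^+$ differ by a \defn{flip}.
\end{definition}

So we require that $e^+$ is not an edge of $G$ and that it has an inner endpoint. Flips are reversible.

\begin{lemma}\label{lem:conn}
For a flip, the graph $\widehat G\setminus e^-$ is $3$-connected. In $G^-$, the inner vertices induce a connected graph, and every outer vertex has an inner neighbor.
\end{lemma}
\begin{proof}
Deleting an edge from a maximal planar graph leaves it $3$-connected whenever the opposite diagonal is not an edge~\cite{cg}. The other two properties hold in $G$. They survive because an inner endpoint of $e^+$ is adjacent to both ends of $e^-$.
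\end{proof}

\begin{lemma}\label{lem:reduce}
If $n\ge2$, then a sequence of flips takes $G$ to a framed triangulation with an inner vertex of degree three.
\end{lemma}
\begin{proof}
Choose adjacent inner vertices $v$ and $w_0$. Let $w_0,w_1,\dots$ be the neighbors of $v$ in cyclic order, and suppose that there are at least four. If $w_0w_2$ is not an edge, we flip $vw_1$. Otherwise the triangle $vw_0w_2$ separates $w_1$ from $w_3$. These two vertices are then not adjacent, and the one inside the triangle is inner. So we can flip $vw_2$. Either way, the degree of $v$ drops and $w_0$ remains its neighbor.
\end{proof}

\section{Bounding Sizes}

\begin{definition}
The shapes are \defn{smooth} if, for every inner $i$, the function $h_{K_i}$ is smooth and $h_{K_i}+h_{K_i}''>0$.

Given smooth shapes and a flip, let $S$ be the set of normalized configurations in which the bodies lie in $F$, their interiors are disjoint, and $P_i\cap P_j\ne\emptyset$ for every edge $ij$ of $G^-$.
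\end{definition}

These conditions are closed, and the frames are bounded, so $S$ is compact. We have allowed sizes to be zero, but we now show that this does not occur.

\begin{lemma}\label{lem:sizes}
Every point of $S$ is an arrangement in which no three sets share a point. Its contact graph is $G^-$, $G$ or $G^+$.
\end{lemma}
\begin{proof}
Let $x$ be a boundary point of a body of positive size. The body has a unique outer normal $u$ at $x$. A side through $x$ must have outer normal $u$, and there is at most one such side. Another body of positive size through $x$ must have outer normal $-u$. Two such bodies would overlap, and one together with a side would leave $F$. So among the sides and the bodies of positive size, at most one other set contains $x$.

Suppose that some body has size zero. Let $Z$ be a connected component, in $G^-$, of the inner vertices of size zero. Its bodies all equal one point $x$, which lies in the set of every neighbor of $Z$. We apply Lemma~\ref{lem:conn}. If $Z$ contains all of the inner vertices, then $x$ lies on every side, so $F$ is a point. This contradicts the normalization. Otherwise $Z$ has an inner neighbor, of positive size. It also has at least three neighbors in all, since they separate it from the apex. This contradicts the first paragraph.

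So all bodies have positive size. A side of length zero would be a point on three sides and on a body, which is again impossible. It follows that no three sets share a point.

By Lemma~\ref{lem:draw}, the contact graph with the apex is planar. It contains the $3$-connected graph $\widehat G\setminus e^-$, whose embedding is unique. So it has at most one more edge, which is a diagonal of the quadrilateral.
\end{proof}

\section{Infinitesimal Rigidity}

We work near a point of $S$, and for now we drop the normalization. Write the frame as $\{x:\ip{x}{u_j}\le b_j,\ j=1,\dots,k\}$, where the $u_j$ are the outer unit normals of $F_0$. The numbers $b_j$ and the inner pairs $(p_i,r_i)$ are $3n+k$ local coordinates for configurations.

\begin{definition}
The \defn{gap} between two bodies $i$ and $j$ is
\[
d_{ij}:=\max_{\|u\|=1}\bigl[\ip{p_j-p_i}{u}-r_ih_{K_i}(u)-r_jh_{K_j}(-u)\bigr].
\]
The gap between a body $i$ and a side $j$ is $d_{ij}:=b_j-\ip{p_i}{u_j}-r_ih_{K_i}(u_j)$.
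\end{definition}

A gap is zero at a contact, and it is negative when the bodies overlap or the body crosses the line of the side. At a contact of two smooth bodies the maximum is unique and nondegenerate, so the gap is smooth nearby. In both cases, its derivative with respect to $(p_i,r_i)$ is $-(u,h_{K_i}(u))$, where $u$ is the outer normal of $P_i$ at the contact.

The next proof adapts the sign count used for disks in~\cite{sticky,cg}; see~\cite{dewar} for centrally symmetric shapes. The sides of the frame need one extra step.

\begin{proposition}\label{prop:rigid}
At a point of $S$, the gaps of all contacts involving a body have linearly independent differentials.
\end{proposition}
\begin{proof}
Suppose that there is a dependency with coefficients $\omega_e$. Let $\Gamma$ be a connected component of the graph formed by the edges with $\omega_e\ne0$, drawn as in Lemma~\ref{lem:draw}. Let $I_i$ be the number of sign changes of $\omega$ in cyclic order around its vertex $i$.

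At a side we have $\sum\omega_e=0$, so $I_i\ge2$. At a body we have $\sum\omega_e(u_e,h_{K_i}(u_e))=0$. This equation is unaffected by translating $K_i$, so we may assume that $K_i$ contains the origin in its interior. The points $u_e/h_{K_i}(u_e)$ are distinct and lie in cyclic order on the boundary of the polar body, which is strictly convex. The numbers $\omega_eh_{K_i}(u_e)$ form an affine dependency among them. Two complementary arcs of such points can be strictly separated by a line, so $I_i\ge4$.

For each region $\rho$ of $\Gamma$, let $\ell_\rho$ be the length of its boundary walk and $s_\rho$ the number of sign changes along it. We have $\sum I_i=\sum s_\rho$, and so Euler's formula gives
\begin{equation}\label{eq:cauchy}
\sum_i(4-I_i)=8+\sum_\rho(2\ell_\rho-4-s_\rho).
\end{equation}
Here $\ell_\rho\ge3$, and $s_\rho$ is even and at most $\ell_\rho$. So every term of the last sum is nonnegative.

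Suppose that $\Gamma$ contains $k'$ sides. The left side of~\eqref{eq:cauchy} is at most $2k'$. All of these sides lie on the region containing the apex, and no two are adjacent in $\Gamma$. So this region has $\ell_\rho\ge2k'$, and its term is at least $2k'-4$. The right side is therefore at least $2k'+4$, a contradiction.
\end{proof}

\section{Flow}

\begin{theorem}\label{thm:flow}
Let the shapes be smooth, and let $G$ and $G^+$ differ by a flip. Any normalized contact representation of $G$ is joined to a contact representation of $G^+$ by a path of arrangements. At the interior points of this path the contact graph is $G^-$.
\end{theorem}
\begin{proof}
The graph $G^-$ has $3n+k-4$ edges with an inner endpoint. Near one of its points, $S$ is defined by the vanishing of their gaps, by the three normalizing equations, and by one inequality $d_{e^\pm}\ge0$ if that diagonal is in contact.

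The differentials of all of these gaps are independent by Proposition~\ref{prop:rigid}. They vanish on infinitesimal homotheties, on which the three normalizing equations are independent. So $S$ is a compact one-dimensional manifold with boundary. By Lemma~\ref{lem:sizes}, its boundary points are the normalized contact representations of $G$ and of $G^+$.

The given representation is thus one end of an arc in $S$. By Lemma~\ref{lem:draw} and Proposition~\ref{prop:unique}, $G$ has no second normalized contact representation. So the other end represents $G^+$.
\end{proof}

\begin{proposition}\label{prop:smooth}
For smooth shapes, every framed triangulation has a contact representation.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=1$, circumscribe the frame about the single body. For $n\ge2$, Lemma~\ref{lem:reduce} and Theorem~\ref{thm:flow} let us assume that some inner vertex $v$ has degree three. Take a contact representation of $G-v$, and let $f$ be the face that contained $v$. Its three sets have no common point, by the first paragraph of the proof of Lemma~\ref{lem:sizes}. So $\Omega_f$ is not empty.

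Take a largest homothet of $K_v$ whose interior lies in $\Omega_f$. Suppose that it touches at most two of the three sets. Unless there are two contacts with opposite normals, a small translation frees it from all of its contacts. If the normals are opposite, then one of the two sets is a body, since consecutive sides are not parallel. Sliding along the common tangent direction breaks the contact with this strictly convex body without creating an overlap, and a second translation frees the homothet. Once it is free, it can be enlarged within $\Omega_f$, a contradiction.

So it touches all three sets, and we have a contact representation of $G$.
\end{proof}

\section{Proving the Main Theorems}

We now return to arbitrary convex shapes.

\begin{theorem}\label{thm:main}
For every framed triangulation and every choice of shapes, the packing program has minimum value zero. The configurations of its minimizers are exactly the normalized packings. All of these have the same frame, the same sizes, and the same bodies of positive size. If a contact representation exists, it is the only packing up to homothety.
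\end{theorem}
\begin{proof}
Approximate the inner shapes by smooth ones in the Hausdorff metric. Proposition~\ref{prop:smooth} and Lemma~\ref{lem:draw} give normalized packings for the approximations. Pass to a subsequence along which the configurations converge, as does a chosen contact point for each edge.

The limit is a normalized linked configuration of the given shapes. The areas of the bodies and of the frame converge. Each point of a limit hollow eventually lies in the approximating hollows. So Fatou's lemma gives $\Phi\le0$ in the limit, and the limit is a packing by Lemma~\ref{lem:cover}. The remaining statements follow from Lemma~\ref{lem:program}, Proposition~\ref{prop:unique} and Lemma~\ref{lem:draw}.
\end{proof}

For polygons, only finitely many directions matter.

\begin{lemma}\label{lem:finite}
Suppose that the shapes, including $F_0$, are polygons with $N$ vertices in total and with coordinates in a field $\KK\subset\RR$. Then the normalized packings are the configurations of the minimizers of a convex quadratic program over $\KK$ with $O((n+k)N)$ variables and constraints.
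\end{lemma}
\begin{proof}
Choose a normal vector in $\KK^2$ for each edge of each shape, and include its negative. These vectors divide the plane into cones of angle less than $\pi$. Extend rulings and support functions to $\RR^2$ by positive homogeneity. Each $h_{P_i}$ is then linear on each cone.

Given a ruling $h$, let $g$ be the ruling that agrees with it on the chosen vectors and is linear on each cone. If $h$ satisfies~\eqref{eq:constraints}, so does $g$. On each arc between chosen directions we have $g''+g=0$, and $h-g$ vanishes at the ends. Integration by parts gives
\[
E(h)=E(g)+E(h-g)\ge E(g).
\]
So we may restrict the packing program to rulings of this form. We take their values on the chosen vectors as variables, and impose~\eqref{eq:constraints} only there.

Let $\gamma_1,\dots,\gamma_q$ be the gradients of $g$ on the cones of a half turn, in order, with $\gamma_{q+1}=\gamma_1$. They are $\KK$-linear in the variables. Integrating by parts again,
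\[
E(g)=-\frac12\sum_{j=1}^q\det(\gamma_j,\gamma_{j+1}).
\]
The areas $|K_i|$, the form $\alpha$ and the normalization are also defined over $\KK$.
\end{proof}

We use three standard algorithmic results. A rational convex quadratic program can be solved exactly in polynomial time~\cite{ktk}. So can a linear program over a fixed real number field~\cite{ab}. Finally, an element of such a field can be recovered by lattice reduction from a number of digits polynomial in its bit size, in polynomial time~\cite{kll}.

\begin{theorem}\label{thm:alg}
Let $\KK$ be $\mathbb Q$ or any fixed real number field. Given a framed triangulation and polygonal shapes with coordinates in $\KK$, a packing with coordinates in $\KK$ can be computed exactly, in time polynomial in the bit size of the input. Within the same bound, one can decide whether a contact representation exists, and find it if it does.
\end{theorem}
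\begin{proof}
The program of Lemma~\ref{lem:finite} can be written down in polynomial time. After eliminating its equality constraints, the objective is $x^tQx+c^tx$ plus a constant, with $Q$ positive semidefinite. For $\KK=\mathbb Q$ we solve it by~\cite{ktk}.

For other fields we round. Below, $L$ stands for quantities bounded by a polynomial in the input size. A packing lies in its bounded frame, so we may add constraints $|x_j|\le2^L$. Since the field is fixed, every nonzero minor formed from the data has absolute value between $2^{-L}$ and $2^L$. Once the active constraints are chosen, the optimality conditions are linear. So some minimizer $x^*$ has coordinates in $\KK$ of bit size at most $L$.

Round the data to rationals with error $\epsilon$. Add a multiple of the identity to $Q$ and relax the inequalities, each by at most $2^L\epsilon$, so that the rounded program is convex and $x^*$ is still feasible. Let $x$ solve this rational program. By Hoffman's bound~\cite{hoffman}, the distance from a point to a nonempty polyhedron is at most its constraint violation times a constant controlled by the minors. So $x$ is within $2^L\epsilon$ of a feasible point of the original program, at which $\Psi\le2^L\epsilon$. Then~\eqref{eq:growth} gives $\|Qx-Qx^*\|\le2^L\sqrt\epsilon$.

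Taking $\log(1/\epsilon)$ polynomially large, we recover the vector $Qx^*$ exactly. The quadratic term is constant on $\{x:Qx=Qx^*\}$. So we finish by minimizing $c^tx$ over the feasible points of this set, which is a linear program over $\KK$.

By Theorem~\ref{thm:main}, a contact representation exists exactly when the computed packing is one. This can be checked directly.
\end{proof}

We next apply this to the cases that motivated the problem. The existence statements in the two corollaries are from~\cite{glp} and~\cite{pent}.

\begin{corollary}
For every $4$-connected maximal planar graph, a representation as the contact graph of homothetic triangles with disjoint interiors can be computed in polynomial time. The triangles can be given integer coordinates with polynomially many bits.
\end{corollary}
\begin{proof}
Let every inner shape be one rational triangle $K$, let $F_0=-K$, and compute a packing. Each side of the frame is an edge of a homothet of $K$ lying outside the frame. We use these three triangles for the outer vertices.

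Near any of its points, a homothet of $K$ contains a translate of one of the three corners of $K$, with its tip at that point. So at most three of our triangles of positive size share a point.

Consider a component of inner vertices of size zero. It cannot contain all inner vertices, as the frame is not a point. So by $4$-connectivity it has at least four neighbors, and their triangles share a point. This is impossible. Thus we have a contact representation, and its contact graph is the given graph by Lemma~\ref{lem:draw}. Finally, clear denominators.
\end{proof}

\begin{corollary}
Every framed triangulation with $k=5$ has exactly one representation, up to homothety, by homothetic regular pentagons in an equiangular frame as in~\cite{pent}. It can be computed exactly in polynomial time.
\end{corollary}
\begin{proof}
A representation with positive sizes and disjoint interiors exists by~\cite{pent}. The angles of the bodies exceed $\pi/2$. So at most three bodies meet at an interior point of the frame, and at most one meets the sides at a given point. Hence it is a contact representation in our sense. The coordinates of a regular pentagon lie in a fixed number field, so Theorems~\ref{thm:main} and~\ref{thm:alg} apply.
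\end{proof}

The same argument gives uniqueness for all polygonal shapes whose angles exceed $\pi/2$, such as the equiangular polygons with at least five sides in~\cite{equi}.

Curved shapes can be approximated by polygons. Our last result bounds the resulting error in the sizes.

\begin{theorem}\label{thm:stable}
Suppose that $K_i\subset K_i'\subset(1+\delta)K_i$ for each inner vertex. Let $r$ and $r'$ be the sizes in normalized packings of $G$ by these two families, with the same $F_0$. Let $F$ be the frame of the first packing. Then
\[
\sum_{i\text{ inner}}|K_i|\,(r_i-r_i')^2\le(2\delta+\delta^2)\,|F|.
\]
\end{theorem}
\begin{proof}
Since $h_{K_i}\le h_{K_i'}$, a minimizer of the first program is feasible for the second. Its value there is
\[
\sum_{i\text{ inner}}(|K_i'|-|K_i|)\,r_i^2\le(2\delta+\delta^2)\,|F|.
\]
Now apply~\eqref{eq:growth} to the second program.
\end{proof}

\section{Generalizations}

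\subsection{Disks}
When every shape is a disk, $\Phi$ gives a variational principle for circle packings in a polygonal frame. It is convex in the Euclidean centers and radii, while the principle of~\cite{cdv} uses the logarithms of the radii. Our function is closer in spirit to the extremal length of square tilings~\cite{squares,cfp}, where the sum of the areas of the squares is minimized and there are no hollows to account for.

\subsection{Combinatorial Algorithms}
Theorem~\ref{thm:alg} relies on a general solver for quadratic programs, and we do not know a strongly polynomial algorithm. It would also be interesting to see whether $\Psi$ can be used to analyze the heuristics of~\cite{pent,equi}.

\subsection{Periodic Packings}
For a doubly periodic packing, the frame should be replaced by a fundamental domain. Once one period is fixed, its area is linear in the other, so the analogous program is again convex. We expect its minimum to be zero as well. The sign count in Proposition~\ref{prop:rigid} has no slack on a torus, so our proof does not cover this case.

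\end{document}
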